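\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\title{Lines on quartic surfaces over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$-surface, quartic, rational line, Kummer surface, modular curve}

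\begin{document}

\begin{abstract}
We prove that a nonsingular quartic surface over $\Q$ has at most $48$ lines
defined over~$\Q$, and that this bound is sharp. More generally, we find the
sharp bound over every subfield of~$\R$. Over an arbitrary field $k$ of
characteristic zero, we classify the quartics with more than $52$ lines defined
over~$k$, up to projective equivalence over~$k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Principal results}
All fields have characteristic zero, and a \emph{quartic} is a geometrically
nonsingular surface of degree four in~$\PP^3$. For a quartic $X$ over a
field~$k$, let $\Fn_k(X)$ be the set of its lines defined over~$k$. Let $M_k$
be the largest value of $|\Fn_k(X)|$.

The main theorem of Degtyarev, Itenberg, and Sert\"oz~\cite{DIS} lists the
complex quartics with more than $52$ lines. There are ten of them, with eight
distinct configurations of lines. The theorem yields $M_\C=64$, $M_\R=56$, and
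$M_\Q\le52$, and the value of $M_\Q$ is left in~\cite{DIS} as an open question.
The best bounds that we know of in the literature are $46\le M_\Q\le52$,
see~\cite{D}. We improve both.

\begin{theorem}[see \S\ref{proof.Q}]\label{th.Q}
A quartic over $\Q$ has at most $48$ lines defined over~$\Q$, and this bound is
attained. In other words, $M_\Q=48$.
\end{theorem}

An equation with integer coefficients, together with its $48$ lines, is given
in~\S\ref{S.example}.

\begin{addendum}[see \S\ref{proof.dense}]\label{ad.dense}
There is a family of complex quartics with two moduli in which the surfaces
having a model over $\Q$ with $48$ rational lines are Zariski dense.
\end{addendum}

Next, we extend the classification of~\cite{DIS} to all fields.
In Table~\ref{tab} and below, $\alpha$ is the real root of $x^3-2x-2$,
the number $\theta$ is a root of $x^4-3x^2+5$, and
$j_{79}:=j\bigl(\frac12(1+\sqrt{-79})\bigr)$, a real algebraic number of
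degree~$5$.

\begin{table}[ht]
\caption{Ten rigid configurations (see \S\ref{s.known} and \S\ref{S.rigid})}
\label{tab}
$\begin{array}{cccrrccl}
\hline
S&T&c&|O_h(S)|&|\Aut X|&\mu&\cl(d)&k_S\\
\hline
\bX_{64}  &[8,4,8] &1&4608&1152&4&2&\Q(i,\sqrt3)\\
\bX'_{60} &[4,2,16]&1&480 &120 &4&2&\Q(\sqrt{-3},\sqrt5)\\
\bX''_{60}&[4,1,14]&2&240 &120 &4&4&\Q(\theta)\\
\bX_{56}  &[8,0,8] &2&128 &64  &4&2&\Q(i,\sqrt2)\\
\bY_{56}  &[2,0,32]&1&64  &32  &2&2&\Q(\sqrt2)\\
\bQ_{56}  &[4,2,16]&1&384 &96  &4&2&\Q(\sqrt{-3},\sqrt5)\\
\bX_{54}  &[4,0,24]&1&384 &48  &8&4&\Q(i,\sqrt2,\sqrt3)\\
\bQ_{54}  &[4,2,20]&1&48  &8   &6&3&\Q(\alpha,\sqrt{-19})\\
\hline
\bY'_{52} &[2,0,38]&3&8   &8   &3&3&\Q(\alpha)\\
\bY''_{52}&[2,1,40]&5&8   &8   &5&5&\Q(j_{79})\\
\hline
\end{array}$
\end{table}

\begin{theorem}[see \S\ref{proof.class}]\label{th.class}
For each of the first eight configurations $S$ in Table~\ref{tab}, there is a
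quartic $X_S$ over the field $k_S$ whose lines are all defined over $k_S$ and
form~$S$. Any quartic $X$ over a field $k$ with $|\Fn_k(X)|>52$ is projectively
equivalent over $k$ to $X_S\otimes_{k_S}k$ for one of these $S$ and some
embedding $k_S\hookrightarrow k$.
\end{theorem}

As usual, $Y_0(n)$ denotes the affine modular curve over $\Q$ that classifies
cyclic isogenies of degree~$n$.

\begin{corollary}[see \S\ref{proof.class}]\label{cor.M}
For any field $k$, the number $M_k$ is given by the first applicable item:
\begin{itemize}
\item $M_k=64$ if $i,\sqrt3\in k$;
\item $M_k=60$ if $\sqrt{-3},\sqrt5\in k$ or if $x^4-3x^2+5$ has a root in~$k$;
\item $M_k=56$ if $\sqrt2\in k$;
\item $M_k=54$ if $x^3-2x-2$ has three roots in~$k$;
\item $M_k=52$ if $Y_0(24)$ has a $k$-point without complex multiplication;
\item $48\le M_k\le52$ otherwise.
\end{itemize}
In particular, this determines $M_k$ for every $p$-adic field.
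\end{corollary}

For real fields, the answer is complete.

\begin{theorem}[see \S\ref{proof.real}]\label{th.real}
For a subfield $k\subset\R$, the number $M_k$ is given by the first applicable
item:
\begin{itemize}
\item $M_k=56$ if $\sqrt2\in k$;
\item $M_k=52$ if $\alpha\in k$, or $j_{79}\in k$, or
$Y_0(24)(k)\ne\varnothing$;
\item $M_k=50$ if $Y_0(28)(k)\ne\varnothing$;
\item $M_k=48$ otherwise.
\end{itemize}
\end{theorem}

We do not determine $M_k$ for the non-real fields that fall under the last item
of Corollary~\ref{cor.M}, and we do not classify the quartics with exactly $48$
rational lines. Our upper bounds rest on the computer aided results of
\cite{DIS,DR,V} quoted in~\S\ref{s.known}. The construction of quartics with
$48$ rational lines is independent of those results.

\subsection{Contents of the paper}
Earlier work is discussed in \S\ref{S.history}, and the results that we need
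are stated in \S\ref{S.reduction}. In \S\ref{S.Kummer}, we use Kummer surfaces
to relate three configurations of rank $19$ to the curves $Y_0(24)$ and
$Y_0(28)$. The fields $k_S$ are computed in \S\ref{S.rigid}. In
\S\ref{S.family}, we construct the quartics with $48$ and $50$ lines. The proofs
are assembled in \S\ref{S.proofs}, and \S\ref{S.example} contains the explicit
example.

\section{History of the subject}\label{S.history}

The bound of $64$ lines, attained by Schur's quartic, was stated by
Segre~\cite{Segre}, and its proof was completed by Rams and
Sch\"utt~\cite{RS}. The lattice theoretic classification of~\cite{DIS} was
extended by Degtyarev and Rams~\cite{DR} to all complex quartics with more than
$48$ lines. There are $26$ configurations, five of which occur in one-parameter
families. Veniani~\cite{V} computed the groups of projective automorphisms of
the rigid quartics and completed the list of equations of those with more than
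$52$ lines. An equation provides a field over which the lines are defined, but
this field need not be minimal.

Lines defined over $\Q$ were studied by Degtyarev~\cite{D}. He proved that there
are at most $41$ of them if, together with the plane section, they span a
lattice of rank~$20$. He also found a quartic with $46$ rational lines among the
models of the singular $K3$-surface of discriminant~$-163$. The fields over
which a $K3$-surface can have Picard rank $20$ are restricted by a theorem of
Sch\"utt and Elkies, see Theorem~\ref{th.Schutt} below.

Several ideas used here come from elsewhere. Corollary~\ref{cor.CM} is a version
of an observation of Shioda that is used in~\cite{Schutt}. The study of
$K3$-surfaces of Picard rank $19$ over $\Q$ through rational points of modular
and Shimura curves is familiar from the work of Elkies~\cite{Elkies}. The group
$(\Z/2)^3$ of \S\ref{S.family} appears in Veniani's equation for $\bQ_{54}$, and
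Barth and Nieto~\cite{BN} studied orbits of lines under the larger group
$(\Z/2)^4$ by means of the Klein quadric. Many complex configurations of $48$
lines were met in~\cite{DR}, and ours may well be among them. Our contribution
is its realization over~$\Q$.

\section{The reduction}\label{S.reduction}

A quartic and its $k$-lines are defined over a finitely generated subfield
of~$k$. Hence, in the proofs we may and do assume that $k\subset\C$. The fixed
field of $\Aut(\C/k)$ is~$k$. We refer to~\cite{H} for the standard facts on
$K3$-surfaces.

\subsection{Configurations}
We write $\bU$ for the hyperbolic plane, $[a]$ for the lattice generated by a
vector of square~$a$, and $[a,b,c]$ for the lattice with Gram matrix
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$.
The lattice $L(2)$ is $L$ with the form doubled. Put
\[
T_n:=\bU(2)\oplus[4n].
\]
Let $Y$ be a $K3$-surface over~$k$. A sublattice of $\NS(Y_\C)$ is called
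\emph{$k$-rational} if $\Aut(\C/k)$ acts on it identically. Orthogonal
complements are taken in $H^2(Y_\C;\Z)$.

Let $X$ be a quartic over $k$, with plane section~$h$. Its lines correspond
bijectively to the classes $l\in\NS(X_\C)$ with $l^2=-2$ and $l\cdot h=1$, and
such classes are also called \emph{lines}. The \emph{configuration of $k$-lines}
of $X$ is the primitive hull $S\subset\NS(X_\C)$ of the span of $h$ and
$\Fn_k(X)$. It is $k$-rational, so the lines in $S$ are exactly the elements of
$\Fn_k(X)$.

By \cite[\S3.4]{DIS}, the sublattice $S$ is also the configuration of all lines
of some complex quartic. If $k\subset\R$, it is the configuration of all real
lines of some real quartic. Therefore, the complex and real classifications
apply to~$S$.

Given a class $h$ of square~$4$, call a class $r$ \emph{bad} if
$(r^2,r\cdot h)=(-2,0)$ or $(0,2)$. By~\cite{SD}, an ample class $h$ of square
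$4$ embeds a $K3$-surface as a quartic if and only if the N\'eron--Severi
lattice has no bad classes.

We use two more facts. Two skew lines in a quartic have at most ten common
transversals in it \cite[\S4.2]{DIS}. Among any $21$ lines in a quartic, two
intersect, since disjoint lines have linearly independent classes.

\subsection{The known classification}\label{s.known}
The names of configurations are those of \cite{DIS,DR}. The number appearing in
a name is the number of lines.

\begin{theorem}[see \cite{DIS} and {\cite[\S3]{V}}]\label{th.DIS}
The configurations of more than $52$ lines in complex quartics are the first
eight in Table~\ref{tab}. Each of the ten configurations $S$ in the table has
rank $20$ and is realized by exactly $c$ complex quartics $X$, up to projective
equivalence. The lattice $S^\perp$ is in the genus of~$T$. The group $\Aut X$ of
projective automorphisms embeds in the group $O_h(S)$ of isometries fixing~$h$,
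and the orders of these groups are as shown. Among the ten configurations,
exactly $\bY_{56}$, $\bY'_{52}$, $\bY''_{52}$ are realized by real lines.
\end{theorem}

\begin{theorem}[see {\cite[\S1 and Table 1]{DR}}]\label{th.DR}
A configuration $S$ of more than $48$ real lines in a real quartic is either one
of $\bY_{56}$, $\bY'_{52}$, $\bY''_{52}$, or one of the following
configurations of rank~$19$:
\begin{itemize}
\item $\bZ_{52}$, with $S^\perp\cong T_6$;
\item $(50)$ or $\bZ_{49}$, with $S^\perp\cong T_7$.
\end{itemize}
\end{theorem}

The pencil structure in \cite[Table 1]{DIS} shows that every line of $\bZ_{52}$
meets at least $14$ others.

\begin{remark}
The last subsection of the first arXiv version of \cite{DIS} differs from
Theorem~\ref{th.DR} in two details. The summand
$\langle\frac12\rangle\oplus\langle\frac12\rangle$ printed there for $\bZ_{52}$
is incompatible with the signature and should be the discriminant form of
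$\bU(2)$. Also, $\bZ_{49}$ is said there not to be realizable by real lines,
although the discriminant form given for it is that of $T_7^\perp$.
\end{remark}

\begin{theorem}[see {\cite[Theorem 2]{Schutt}}]\label{th.Schutt}
Let $Y$ be a $K3$-surface over a number field $L$ such that $\NS(Y_\C)$ is
$L$-rational, of rank $20$ and determinant $d<0$. Then $L(\sqrt d)$ contains the
ring class field $H_d$ of the quadratic order of discriminant~$d$.
\end{theorem}

Recall that $[H_d:\Q]=2\cl(d)$, where $\cl(d)$ is the class number.

\subsection{The Weyl group}
For a $K3$-surface $Y$ over~$k$, let $W$ be the group generated by the
reflections in the $(-2)$-classes of $\NS(Y_\C)$. It acts simply transitively on
the chambers of the positive cone, and the ample cone is one of the chambers.

\begin{lemma}\label{lem.Weyl}
Let $S\subset\NS(Y_\C)$ be $k$-rational, and let $g\in\pm W$. If $g(S)$ contains
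an ample class, then $g(S)$ is $k$-rational.
\end{lemma}

\begin{proof}
Let $\gamma$ be the isometry induced by an element of $\Aut(\C/k)$, and put
$\gamma':=g\gamma g^{-1}$. Then $\gamma'$ is identical on $g(S)$, so it
preserves the ample cone. So does~$\gamma$. Since $W$ is normal in the isometry
group, $\gamma'\gamma^{-1}\in W$. Hence $\gamma'=\gamma$.
\end{proof}

\section{Kummer surfaces}\label{S.Kummer}

\subsection{The Galois action}
Let $A=E\times E'$ be a product of complex elliptic curves. Pull-back to the
blow-up of $A[2]$, followed by push-forward, identifies $H^2(A;\Z)(2)$ with the
orthogonal complement of the sixteen exceptional curves in $H^2(\Km A;\Z)$.
For a curve $C\subset A$, we denote by $[C]$ the image of its class.

\begin{lemma}\label{lem.Kummer}
Let $Y$ be a $K3$-surface over $k$ with $Y_\C=\Km A$. Assume that
$\sigma\in\Aut(\C/k)$ fixes $[E]$, $[E']$, and the classes of the exceptional
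curves. Then there are isomorphisms $\psi\colon E^\sigma\to E$ and
$\psi'\colon E'^\sigma\to E'$ such that
\begin{enumerate}
\item $\psi$ and $\psi'$ take $x^\sigma$ to $x$ for each $2$-torsion point~$x$;
\item $\psi'\varphi^\sigma=\varphi\psi$ for each isogeny $\varphi\colon E\to E'$
whose graph has $\sigma$-invariant class.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$-structure gives an isomorphism $f\colon\Km(A^\sigma)\to\Km A$, and
$\sigma$ acts on divisors by $D\mapsto f(D^\sigma)$. A $(-2)$-curve is
determined by its class, so $f$ takes the exceptional curve over $x^\sigma$ to
that over $x$, for each $x\in A[2]$. The double covering ramified over the
sixteen curves is unique. Hence $f$ lifts to an isomorphism
$\tilde f\colon A^\sigma\to A$ with $\tilde f(x^\sigma)=x$ for $x\in A[2]$.
In particular, $\tilde f$ is a homomorphism.

Let $C\subset A$ be an elliptic subgroup with $\sigma$-invariant class. Then
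$\tilde f(C^\sigma)\cdot C=C^2=0$. Both curves contain the origin, so they
coincide. It remains to apply this to $E$, $E'$, and the graph of~$\varphi$.
\end{proof}

\begin{corollary}\label{cor.CM}
Let $Y$ be a $K3$-surface over $k$ such that $\NS(Y_\C)$ is $k$-rational, of
rank $20$ and determinant~$d$. If all squares in $\NS(Y_\C)^\perp$ are divisible
by~$4$, then $\sqrt d\in k$.
\end{corollary}

\begin{proof}
By~\cite{SM}, one has $Y_\C\cong\Km(E\times E')$, where $E$ and $E'$ are
isogenous and have complex multiplication by orders in $\Q(\sqrt d)$. Choose two
isogenies $E\to E'$ such that the ratio $\lambda$ of their differentials
generates $\Q(\sqrt d)$. By Lemma~\ref{lem.Kummer}(2), each
$\sigma\in\Aut(\C/k)$ fixes~$\lambda$.
\end{proof}

\subsection{Modular curves}
Given a cyclic isogeny $\varphi\colon E\to E'$ of degree~$n$, let
$S_\varphi\subset\NS(\Km A)$ be the primitive sublattice spanned over $\Q$ by
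the exceptional curves, $[E]$, $[E']$, and the class of the graph of~$\varphi$.
It contains an ample class.

We can write $E=\C/(\Z+\Z\eta)$, $E'=\C/(\Z+\Z n\eta)$, and $\varphi(z)=nz$,
where $\operatorname{Im}\eta>0$. The complement of the three curves in
$H^2(A;\Z)$ is $\bU\oplus[2n]$, and the period of $A$ has coordinates
\begin{equation}\label{eq.period}
(1,-n\eta^2,\eta)
\end{equation}
in a standard basis of this lattice. In particular,
$S_\varphi^\perp\cong T_n$. By \cite[Theorem 1.14.4]{N}, a primitive embedding
of $T_n$ in the $K3$-lattice is unique up to an isometry of the latter.

\begin{proposition}\label{prop.modular}
The following conditions are equivalent:
\begin{enumerate}
\item there are a $K3$-surface $Y$ over $k$ and a primitive $k$-rational
sublattice $S\subset\NS(Y_\C)$ with $S^\perp\cong T_n$;
\item $Y_0(4n)(k)\ne\varnothing$.
\end{enumerate}
\end{proposition}

\begin{proof}
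Assume (1). The period $\omega\in T_n\otimes\C$ of $Y$ satisfies $\omega^2=0$
and $\omega\cdot\bar\omega>0$, so it is proportional to \eqref{eq.period} for
some $\eta\notin\R$. Changing the sign of the last basis vector if necessary, we
have $\operatorname{Im}\eta>0$. Thus, there is a Hodge isometry
$S^\perp\to S_\varphi^\perp$ for some~$\varphi$, and it extends to the whole
second cohomology. By the Torelli theorem, we can identify $Y_\C$ with $\Km A$
so that $S_\varphi=g(S)$ for some $g\in\pm W$. By Lemma~\ref{lem.Weyl}, the
lattice $S_\varphi$ is $k$-rational.

Choose $P\in E[2]$ with $\varphi(P)\ne0$, and $P'\in E'[2]$ other than $0$ and
$\varphi(P)$. Consider the isogeny
\[
E/\langle P\rangle\longrightarrow E\overset{\varphi}{\longrightarrow}E'
\longrightarrow E'/\langle P'\rangle
\]
of degree~$4n$, where the first arrow is dual to the projection. It does not
annihilate the $p$-torsion for an odd prime~$p$, since $\varphi$ is cyclic. It
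does not annihilate the $2$-torsion either, since the image of the latter in $E$
is $\langle P\rangle$. Hence the isogeny is cyclic. By Lemma~\ref{lem.Kummer},
its isomorphism class is fixed by $\Aut(\C/k)$, so it is a $k$-point of
$Y_0(4n)$.

Conversely, a $k$-point of $Y_0(4n)$ is represented by a cyclic isogeny defined
over~$k$, see \cite[VI.3.2]{DeRa}. Factor it as $E_0\to E\to E'\to E_1$, with
degrees $2$, $n$, $2$, and let $\varphi$ be the middle arrow. The kernels of
$E\to E_1$ and of the dual isogeny $E\to E_0$ each contain a unique point of
order~$2$. These two points are defined over~$k$, and they are distinct because
$E_0\to E_1$ is cyclic. Hence all points of $E[2]$ are defined over~$k$. By
duality, the same holds for $E'[2]$. We can take $Y:=\Km(E\times E')$ and
$S:=S_\varphi$.
\end{proof}

\subsection{The configuration $\bZ_{52}$}

\begin{proposition}\label{prop.52}
Assume that $Y_0(24)$ has a $k$-point, and that either this point has no complex
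multiplication or $k\subset\R$. Then $M_k\ge52$.
\end{proposition}

\begin{proof}
Let $Y$ and $S$ be as constructed at the end of the previous proof, with $n=6$.
Since the embedding of $T_6$ is unique, we can identify $S$ with the lattice
$\bZ_{52}$. This gives us a class $h\in S$ and $52$ lines in~$S$.

We claim that $\NS(Y_\C)$ has no bad classes. There are none in~$S$, so we may
assume that $\NS(Y_\C)$ has rank~$20$. Then $E$ has complex multiplication, and
$k\subset\R$. By Corollary~\ref{cor.CM}, complex conjugation $r\mapsto\bar r$
acts nontrivially on $\NS(Y_\C)$. Hence its fixed sublattice is~$S$.

Suppose that $r$ is bad, and put $f:=r+\bar r\in S$ and $e:=r-\bar r$. Then $e$
is a nonzero algebraic class in $S^\perp\cong T_6$, so $e^2$ is a negative
multiple of~$4$. Moreover, $f^2=4r^2-e^2$, and $f\cdot x=2r\cdot x$ is even for
all $x\in S$.

If $r^2=0$ and $r\cdot h=2$, then $f^2\ge4$ and $f\cdot h=4$. By the Hodge index
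theorem, $f=h$. This is impossible, as $h\cdot l=1$ for a line~$l$.

If $r^2=-2$ and $r\cdot h=0$, then $f$ lies in the negative definite lattice
$S\cap h^\perp$. We have $f\ne0$, since $T_6$ has no vectors of square~$-2$.
Hence $f^2=-4$. Choose a line $l\in S$ with $l\cdot f\ne0$. Since
$(l-\frac14h)^2=-\frac94$, the Cauchy--Schwarz inequality gives
$|l\cdot f|\le3$, and so $l\cdot f=\pm2$. Then $l':=l\pm f$ is a line in $S$
disjoint from~$l$. For any other line $a\in S$, the numbers $a\cdot l$ and
$a\cdot l'$ belong to $\{0,1\}$ and have the same parity, so they are equal.
Thus, $l$ and $l'$ have at least $14$ common transversals in $\bZ_{52}$. This
contradiction proves the claim.

It follows that $g(h)$ is ample for some $g\in\pm W$, and $g(S)$ is $k$-rational
by Lemma~\ref{lem.Weyl}. The exceptional curves of $Y$ have $k$-points, so
$g(h)$ is the class of a line bundle defined over~$k$. This bundle embeds $Y$ as
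a quartic over~$k$, and the $52$ lines in $g(S)$ are defined over~$k$.
\end{proof}

\section{Rigid configurations}\label{S.rigid}

\begin{proposition}\label{prop.rigid}
For each configuration $S$ in Table~\ref{tab}, there is a quartic $X_S$ over
$k_S$ whose configuration of $k_S$-lines is~$S$. Any quartic over $k$ whose
configuration of $k$-lines is $S$ is projectively equivalent over $k$ to
$X_S\otimes_{k_S}k$ for some embedding $k_S\hookrightarrow k$.
\end{proposition}

\begin{proof}
A \emph{marked quartic} is a complex quartic $X$ equipped with a bijective
isometry $S\to\NS(X)$ preserving~$h$. By Theorem~\ref{th.DIS}, a marked quartic
has no nontrivial automorphisms, and the number of isomorphism classes of marked
quartics is
\[
\mu=c\,|O_h(S)|/|\Aut X|.
\]
Each of them is defined over $\bar\Q$, as it has Picard rank~$20$. The absolute
Galois group of $\Q$ permutes these $\mu$ classes. Fix one class, and let $L$ be
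the fixed field of its stabilizer. Then $[L:\Q]\le\mu$, with equality if and
only if the action is transitive.

Since there are no automorphisms, Weil descent gives a model over $L$ in a
Severi--Brauer threefold, with all lines defined over~$L$. Two of the lines
meet, so the threefold has an $L$-point and is $\PP^3_L$. If the same marked
quartic has a model over $k$ with all lines defined over~$k$, then its class is
fixed by $\Aut(\C/k)$, and so $L\subset k$. The isomorphism between the two
marked models is unique, hence defined over~$k$. Thus, it suffices to show that
$[L:\Q]=\mu$ and $L\cong k_S$.

Let $d:=-\det T$. By Theorem~\ref{th.Schutt}, we have $L(\sqrt d)\supset H_d$.
The ring class fields involved are classical:
\begin{gather*}
H_{-48}=\Q(i,\sqrt3),\qquad H_{-60}=\Q(\sqrt{-3},\sqrt5),\qquad
H_{-64}=\Q(i,\sqrt2),\\
H_{-96}=\Q(i,\sqrt2,\sqrt3),\qquad H_{-76}=\Q(\alpha,\sqrt{-19}),\\
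H_{-55}=\Q(\theta,\sqrt5),\qquad H_{-79}=\Q(j_{79},\sqrt{-79}).
\end{gather*}

For $S=\bX_{64}$, $\bX'_{60}$, $\bX_{56}$, $\bQ_{56}$, $\bX_{54}$, $\bQ_{54}$,
all squares in $S^\perp$ are divisible by~$4$. By Corollary~\ref{cor.CM}, we
have $\sqrt d\in L$, and so $L\supset H_d$. In these cases $\mu=2\cl(d)$. Hence
$L=H_d=k_S$ and $[L:\Q]=\mu$.

In the other four cases $\mu=\cl(d)$. Hence $[L:\Q]=\mu$, and $L$ is a subfield
of index $2$ in $H_d$ that does not contain~$\sqrt d$. By transitivity, $L$ has
a real embedding if and only if $S$ is realized by real lines. For
$S=\bY_{56}$, $\bY'_{52}$, $\bY''_{52}$, this gives $L\cong H_d\cap\R=k_S$.

For $S=\bX''_{60}$, the field $L$ has no real embedding. The extension
$H_{-55}/\Q$ is dihedral of degree~$8$, and its quartic subfields are, up to
conjugation,
\[
\Q(\sqrt5,\sqrt{-11}),\qquad \Q\Bigl(\sqrt{3+2\sqrt5}\Bigr),\qquad \Q(\theta).
\]
The first contains $\sqrt d$ and the second is real. Hence $L\cong\Q(\theta)$.
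\end{proof}

\section{Quartics with $48$ lines}\label{S.family}

In this section, a formula written for the indices $1,2,3$ is also used with the
indices permuted cyclically.

\subsection{The family}
Let $V:=\C^2$. Identify $\operatorname{End}V$ with the algebra of complex
quaternions $m=m_0+m_1e_1+m_2e_2+m_3e_3$, so that the determinant is the norm
$N(m)=m_0^2+\dots+m_3^2$. For $v\in V$, the nilpotent operator
$x\mapsto\det(v,x)v$ is a pure quaternion $\sum A_j(v)e_j$. The $A_j$ form a
basis of the quadratic forms on~$V$, and $\sum A_j^2=0$.

We have $A(mv)=RA(v)$, where $R$ is the matrix of the map $x\mapsto mx\bar m$ on
pure quaternions. If $N:=N(m)\ne0$, then $R/N\in SO_3(\C)$. The off-diagonal
entries of $R$ are
\begin{equation}\label{eq.R}
R_{32}=2(m_2m_3+m_0m_1),\qquad R_{23}=2(m_2m_3-m_0m_1).
\end{equation}

Write the points of $\PP^3=\PP(V\oplus V)$ as $(v,w)$, and put $A_j:=A_j(v)$ and
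$B_j:=A_j(w)$. Given $\tau\in(\C^*)^3$, let $t_j:=\tau_j^2$ and
\[
a_1:=-t_2t_3,\qquad b_1:=t_1,\qquad c_1:=\tau_1(t_2-t_3).
\]
Note that $c_1^2=(a_2-a_3)(b_2-b_3)$. Let $X_\tau$ be the zero locus of
\[
F_\tau:=\sum_{j=1}^3\bigl(a_jA_j^2+2c_jA_jB_j+b_jB_j^2\bigr).
\]
Up to rescaling~$w$, this surface depends only on the point
$(\tau_1:\tau_2:\tau_3)\in\PP^2$.

\begin{lemma}\label{lem.smooth}
If $\tau_1^4,\tau_2^4,\tau_3^4$ are pairwise distinct, then $X_\tau$ is
nonsingular.
\end{lemma}

\begin{proof}
The $a_j$ are pairwise distinct, so the conics $\sum A_j^2=0$ and
$\sum a_jA_j^2=0$ meet in four distinct points. Hence the line $w=0$ is
transversal to~$X_\tau$. The same holds for the line $v=0$.

The map $v\mapsto A(v)$ is an unramified covering of the punctured cone
$\sum A_j^2=0$. Therefore, at a singular point with $v,w\ne0$, there are
Lagrange multipliers $\lambda,\lambda'$ such that
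\[
(a_j+\lambda)A_j+c_jB_j=c_jA_j+(b_j+\lambda')B_j=0,\qquad j=1,2,3.
\]
Since $c_j\ne0$, we have $A_j=0$ if and only if $B_j=0$.

Suppose that, say, $A_3=B_3=0$. Then $B_2/A_2=\pm r$, where $r:=B_1/A_1\ne0$.
The equations give $a_1-a_2=-(c_1\mp c_2)r$ and $b_1-b_2=-(c_1\mp c_2)/r$, so
that $c_3^2=(c_1\mp c_2)^2$. On the other hand,
\[
c_1+c_2+c_3=(\tau_1-\tau_2)(\tau_2-\tau_3)(\tau_3-\tau_1).
\]
Changing the signs of the $\tau_j$ in this identity, we see that no sum
$c_1\pm c_2\pm c_3$ vanishes. This is a contradiction.

Thus, $(a_j+\lambda)(b_j+\lambda')=c_j^2$ for all~$j$. The differences of these
three equations are linear in $\lambda,\lambda'$, with independent linear parts
$(t_1-t_2)(\lambda+t_3\lambda')$ and $(t_2-t_3)(\lambda+t_1\lambda')$. For
$\lambda=-(t_1t_2+t_2t_3+t_3t_1)$ and $\lambda'=t_1+t_2+t_3$, one has
\[
(a_j+\lambda)(b_j+\lambda')-c_j^2=-2(t_1+t_2)(t_2+t_3)(t_3+t_1)
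\]
for each~$j$. Hence this pair is the only solution of the linear equations. It
does not satisfy the original ones, since the right hand side is nonzero.
\end{proof}

\subsection{The lines}
Assume that the $\tau_j^4$ are pairwise distinct. For a quaternion~$m$, let
$\ell_m$ be the line $w=mv$. The maps $(v,w)\mapsto(v,-w)$ and
$(v,w)\mapsto(e_jv,e_jw)$ preserve $F_\tau$ and generate a group
$G\cong(\Z/2)^3$ of projective transformations. This group acts on the lines
$\ell_m$ by changing an even number of signs in $(m_0,m_1,m_2,m_3)$.

\begin{lemma}\label{lem.line}
Assume that $m_0m_1m_2m_3\ne0$, that $N:=N(m)=\pm i\tau_1$, and that
\begin{equation}\label{eq.ratios}
\frac{m_0m_1}{m_2m_3}=\frac{\tau_1-N}{\tau_1+N},\qquad
\frac{m_0m_2}{m_3m_1}=\frac{\tau_2-N}{\tau_2+N},\qquad
\frac{m_0m_3}{m_1m_2}=\frac{N+\tau_3}{N-\tau_3}.
\end{equation}
Then $\ell_m\subset X_\tau$.
\end{lemma}

\begin{proof}
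Put
\begin{align*}
\Phi&:=(\tau_3B_3+t_1A_3)^2+\tfrac12(t_1+t_3)(B_1-\tau_1A_1)^2,\\
\Psi&:=(\tau_2B_2-t_1A_2)^2+\tfrac12(t_1+t_2)(B_1+\tau_1A_1)^2.
\end{align*}
Comparing coefficients, we find that
\[
(t_1-t_2)\Phi+(t_1-t_3)\Psi
=t_1F_\tau+t_1^3\sum A_j^2-t_2t_3\sum B_j^2=t_1F_\tau.
\]
Hence it suffices to show that $\Phi$ and $\Psi$ vanish on~$\ell_m$.

By \eqref{eq.R} and \eqref{eq.ratios}, there are numbers $r_j$ such that
\begin{gather*}
(R_{32},R_{23})=r_1(\tau_1,N),\qquad (R_{13},R_{31})=r_2(\tau_2,N),\\
(R_{21},R_{12})=r_3(N,-\tau_3).
\end{gather*}
In each of the three pairs, the difference of squares is $16m_0m_1m_2m_3$. As
$N^2=-t_1$, this means that
\begin{equation}\label{eq.r}
2t_1r_1^2=(t_1+t_2)r_2^2=-(t_1+t_3)r_3^2\ne0.
\end{equation}
On $\ell_m$ we have $B=RA$. Since the cofactor matrix of $R$ is $NR$, it follows
that
\begin{align*}
R_{12}B_3+NR_{21}A_3&=R_{32}B_1+NR_{23}A_1,\\
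R_{13}B_2+NR_{31}A_2&=R_{23}B_1+NR_{32}A_1.
\end{align*}
These relations read
\begin{align*}
-r_3(\tau_3B_3+t_1A_3)&=r_1\tau_1(B_1-\tau_1A_1),\\
r_2(\tau_2B_2-t_1A_2)&=r_1N(B_1+\tau_1A_1).
\end{align*}
Squaring them and using \eqref{eq.r}, we obtain $\Phi=\Psi=0$.
\end{proof}

\subsection{Descent}
Given $z_1,z_2,z_3\in k\smallsetminus\{\pm i\}$, put
\[
\tau_1:=\frac{1+iz_1}{1-iz_1},\qquad
d_1:=1+z_2z_3+z_3-z_2,\qquad
u_1:=\frac{1+z_2z_3+z_2-z_3}{d_1}.
\]
We call the triple $z$ \emph{admissible} if $d_j\ne0$ and $u_j\ne0,\pm1$ for
all~$j$. One has
\begin{equation}\label{eq.u}
u_1=\frac{\tau_2+i\tau_3}{\tau_3+i\tau_2},
\end{equation}
so $z$ is admissible if and only if the $\tau_j^4$ are pairwise distinct.
Expanding, we also find
\begin{equation}\label{eq.norm}
u_2u_3+u_2+u_3-1=\frac{1+u_2+u_3-u_2u_3}{u_1}=\frac{2d_1(1+z_1^2)}{d_2d_3}.
\end{equation}

\begin{proposition}\label{prop.48}
If $z$ is admissible and $u_1u_2u_3$ is a square in~$k$, then $X_\tau$ is
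projectively equivalent over $\C$ to a quartic over $k$ with at least $48$ lines
defined over~$k$.
\end{proposition}

\begin{proof}
The surface is nonsingular by Lemma~\ref{lem.smooth}. Fix square roots $s_j$ of
$u_j$ and $\delta$ of $d_1d_2d_3$. By assumption, $s_1s_2s_3\in k$. Consider the
quaternions
\begin{align*}
m^+&:=\frac{\delta}{(1-i)(1-iz_1)d_1}\cdot\frac{(-is_2s_3,\,1,\,s_3,\,s_2)}{s_1},\\
m^-&:=\frac{\delta}{(1+i)(1-iz_1)d_1}\cdot(i,\,s_2s_3,\,s_2,\,s_3).
\end{align*}
By \eqref{eq.norm}, we have $N(m^\pm)=\pm i\tau_1$. The left hand sides of
\eqref{eq.ratios} are $(-i,-iu_3,-iu_2)$ for $m^+$ and $(i,i/u_3,i/u_2)$
for~$m^-$. By \eqref{eq.u}, the right hand sides are the same. Hence both lines
$\ell_{m^\pm}$ lie in~$X_\tau$.

Permuting the indices cyclically, we obtain six lines. Their $G$-orbits have
eight elements each, since all coordinates of the quaternions are nonzero. The
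orbits are distinct, since the six norms $\pm i\tau_j$ are. This gives $48$
lines.

Identify $\Lambda^2(V\oplus V)$ with the space of triples $(m,p,p')$, where $m$
is a quaternion and $p,p'\in\C$, so that $\ell_m$ has Pl\"ucker vector
$(m,1,N(m))$ and the Klein quadric is given by the form $N(m)-pp'$. The vectors
\[
\Bigl((ix_0,s_1x_1,s_2x_2,s_3x_3),\ \frac{y_0+iy_1}{\delta},\
\frac{y_0-iy_1}{\delta}\Bigr),\qquad x_0,\dots,x_3,y_0,y_1\in k,
\]
constitute a $k$-form $\Lambda$ of this space. The Pl\"ucker vectors of
$\ell_{m^+}$ and $\ell_{m^-}$ are proportional, respectively, to
\begin{gather*}
\Bigl(\frac{(-is_2s_3,1,s_3,s_2)}{s_1},\ \frac{(1-i)(1-iz_1)d_1}{\delta},\
\frac{(1+i)(1+iz_1)d_1}{\delta}\Bigr),\\
\Bigl((i,s_2s_3,s_2,s_3),\ \frac{(1+i)(1-iz_1)d_1}{\delta},\
\frac{(1-i)(1+iz_1)d_1}{\delta}\Bigr).
\end{gather*}
Both vectors lie in~$\Lambda$, because $s_1s_2s_3\in k$. By symmetry, each of
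the $48$ lines is represented by a vector in~$\Lambda$.

On $\Lambda$, the Klein form equals
\[
-x_0^2+u_1x_1^2+u_2x_2^2+u_3x_3^2-(y_0^2+y_1^2)/(d_1d_2d_3).
\]
It has coefficients in~$k$, and its determinant is $-1$ modulo squares. Two of
the $48$ lines meet, so $\Lambda$ contains a totally isotropic plane. Hence two
hyperbolic planes split off. Their complement has determinant $-1$, so it is
hyperbolic too.

Thus, $\Lambda$ is isometric to $\Lambda^2k^4$ with its Klein form. Composing
with a reflection of $\Lambda^2k^4$ if necessary, we can assume that the
complexified isometry takes lines through a point to lines through a point.
It is then induced by a linear isomorphism $V\oplus V\to\C^4$. In the new
coordinates, every line represented by a vector in $\Lambda$ is defined
over~$k$. Two distinct quartics share at most $16$ lines, so the image of
$X_\tau$ is invariant under $\Aut(\C/k)$. Hence it is defined over~$k$.
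\end{proof}

\begin{corollary}\label{cor.48}
One has $M_k\ge48$ for every field~$k$.
\end{corollary}

\begin{proof}
For $z=(0,\frac12,-\frac15)$, we have $u=(8,\frac23,\frac13)$ and
$u_1u_2u_3=(\frac43)^2$.
\end{proof}

\subsection{Two more lines}

\begin{proposition}\label{prop.50}
If $k\subset\R$ and $Y_0(28)(k)\ne\varnothing$, then $M_k\ge50$.
\end{proposition}

\begin{proof}
The compactification of $Y_0(28)$ is the curve
$y^2=(x^2+7)(x^2+x+2)(x^2-x+2)$, see~\cite{G}. Substituting $x=2\xi+1$ and
rescaling~$y$, we write it as
\[
y^2=(\xi^2+\xi+2)(2\xi^2+3\xi+2)(2\xi^2+\xi+1).
\]
The six rational points over $\xi=0,-1,\infty$ are the cusps. Thus, there is a
$k$-point $(\xi,y)$ with $\xi\ne0,-1,\infty$. Put
\[
z_1:=\xi,\qquad z_2:=-\frac1{1+\xi},\qquad z_3:=-\frac{1+\xi}{\xi}.
\]
Then $z_1z_2z_3=1$ and, cyclically, $z_1(1+z_3)=-1$. It follows that $d_1=-z_2$
and $u_1=2z_3/z_2-1$, again cyclically. Explicitly,
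\[
u_1=\frac{2\xi^2+3\xi+2}{\xi},\qquad
u_2=-\frac{2\xi^2+\xi+1}{1+\xi},\qquad
u_3=-\frac{\xi^2+\xi+2}{\xi(1+\xi)}.
\]
Since $\xi$ is real, these numbers are nonzero and the $z_j$ are pairwise
distinct. Hence $z$ is admissible. The product
$u_1u_2u_3=y^2/(\xi+\xi^2)^2$ is a square, so Proposition~\ref{prop.48} applies.

On the two lines $w=\pm v$, we have $B=A$ and $F_\tau=\sum\kappa_jA_j^2$, where
$\kappa_j:=a_j+2c_j+b_j$. Now,
\begin{align*}
\kappa_1-\kappa_2
&=(\tau_1+\tau_2)\bigl((\tau_1-\tau_2)(1+t_3)+2(\tau_1\tau_2-t_3)\bigr)\\
&=8i(\tau_1+\tau_2)\,
\frac{z_1(1-z_3^2)-z_3(1-z_1z_2)}{(1-iz_1)(1-iz_2)(1-iz_3)^2}=0.
\end{align*}
By symmetry, all $\kappa_j$ are equal, so both lines lie in~$X_\tau$. They are
distinct from the $48$ lines found above. Their Pl\"ucker vectors are
proportional to $((\pm i,0,0,0),i,i)$, and these vectors lie in $\Lambda$
because $\delta^2=d_1d_2d_3=-1$. Hence these two lines are also defined over $k$
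in the new coordinates.
\end{proof}

\section{Proofs}\label{S.proofs}

\subsection{Proof of Theorem~\ref{th.class} and Corollary~\ref{cor.M}}
\label{proof.class}
By Theorem~\ref{th.DIS}, a configuration of more than $52$ $k$-lines is one of
the first eight in Table~\ref{tab}. Hence Theorem~\ref{th.class} follows from
Proposition~\ref{prop.rigid}.

The first four items of the corollary are read off the table, and $M_k\le52$ if
none of them applies. The lower bounds in the last two items are
Proposition~\ref{prop.52} and Corollary~\ref{cor.48}. If $k$ is a $p$-adic
field, then $Y_0(24)$ has uncountably many $k$-points near the rational
cusp~$\infty$, and only countably many of them have complex multiplication.
\qed

\subsection{Proof of Theorem~\ref{th.real}}\label{proof.real}
Let $X$ be a quartic over $k\subset\R$ with $|\Fn_k(X)|>48$. Its configuration
$S$ of $k$-lines is one of the six in Theorem~\ref{th.DR}.

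If $S=\bY_{56}$, $\bY'_{52}$, or $\bY''_{52}$, then $k_S$ embeds in $k$ by
Proposition~\ref{prop.rigid}. Since $\alpha$ and $j_{79}$ have no other real
conjugates, $k$ contains $\sqrt2$, $\alpha$, or $j_{79}$, respectively. If
$S=\bZ_{52}$, then $Y_0(24)(k)\ne\varnothing$ by
Proposition~\ref{prop.modular}. Likewise, if $S=(50)$ or $\bZ_{49}$, then
$Y_0(28)(k)\ne\varnothing$.

This proves the upper bounds. They are attained by
Propositions~\ref{prop.rigid}, \ref{prop.52}, and~\ref{prop.50} and
Corollary~\ref{cor.48}.
\qed

\subsection{Proof of Theorem~\ref{th.Q}}\label{proof.Q}
By the classification of rational cyclic isogenies, completed by
Mazur~\cite{Mazur} and Kenku~\cite{Kenku}, the curve $Y_0(n)$ has a rational
point only if $n\le19$ or $n\in\{21,25,27,37,43,67,163\}$. In particular,
$Y_0(24)(\Q)=Y_0(28)(\Q)=\varnothing$. The numbers $\sqrt2$, $\alpha$, and
$j_{79}$ are irrational, so $\Q$ falls under the last item of
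Theorem~\ref{th.real}.
\qed

\subsection{Proof of Addendum~\ref{ad.dense}}\label{proof.dense}
We first show that the family $X_\tau$ has two moduli. The involution
$(v,w)\mapsto(v,-w)$ fixes two collinear quadruples of points in~$X_\tau$. Their
cross-ratios are those of $(\infty,a_1,a_2,a_3)$ and $(\infty,b_1,b_2,b_3)$.
Since $t_1=(a_2-a_3)/(b_2-b_3)$, they determine $(\tau_1:\tau_2:\tau_3)$ up to
finitely many choices. A quartic has finitely many projective automorphisms, so
the map from $(\tau_1:\tau_2:\tau_3)$ to the projective class of $X_\tau$ has
finite fibers.

Now take $z=\bigl(0,t,\frac{x-1}{x+1}\bigr)$. Then $(t,x)$ are birational
coordinates on the $\tau$-plane, and
\[
u=\Bigl(\frac{1+tx}{x-t},\ x,\ \frac{1-t}{1+t}\Bigr).
\]
Admissibility is a nonempty open condition. Hence, by
Proposition~\ref{prop.48}, it suffices to show that the rational points are
Zariski dense in the elliptic surface
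\[
y^2=(1-t^2)\,x(x-t)(1+tx).
\]
This surface has the section $(x,y)=(1,1-t^2)$. In the coordinates $x'=6x$,
$y'=24y$, the fiber over $t=\frac12$ is $y'^2=x'(x'-3)(x'+12)$, and the section
meets it at $P=(6,18)$. We have $x'(2P)=4$ and $x'(4P)=169/16$. By the
Nagell--Lutz theorem, $P$ has infinite order. Therefore, the multiples of the
section are infinitely many distinct rational curves, each with infinitely many
rational points.
\qed

\section{A quartic with $48$ rational lines}\label{S.example}

We write down a model over $\Q$ of the surface used in Corollary~\ref{cor.48}.
Let $x_0,\dots,x_3$ be coordinates in~$\PP^3$, and put $a:=x_0+ix_1$ and
$b:=x_2+ix_3$. Define quadratic forms $f_j,g_j\in\Z[x_0,\dots,x_3]$ by
$q_j=f_j+ig_j$, where
\[
q_1:=a^2+2b^2,\qquad q_2:=a^2-4ab-2b^2,\qquad q_3:=a^2+2ab-2b^2.
\]
The quartic is
\begin{equation}\label{eq.48}
189(f_1^2+g_1^2)=45f_2^2-96f_2g_2+5g_2^2+144f_3^2+60f_3g_3+64g_3^2.
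\end{equation}

Let the bar stand for the conjugation of coefficients, and take $v=(a,b)$ and
$w=(\bar a,\bar b)$. Since $3q_1^2=q_2^2+2q_3^2$, after linear changes of $v$
and $w$ we can assume that $A=(i\sqrt3\,q_1,\,q_2,\,\sqrt2\,q_3)$ and
$B=\bar A$. Then \eqref{eq.48} becomes $F_\tau=0$ with
\[
\tau=-i\Bigl(1,\ \frac{3+4i}5,\ \frac{12-5i}{13}\Bigr).
\]
In particular, the surface is nonsingular by Lemma~\ref{lem.smooth}.

For $\beta,\rho\in\Z[i]$, the equation $a=\beta b+\rho\bar b$ and its conjugate
define a line over~$\Q$. The quartic contains the six lines with
\begin{align*}
(\beta,\rho)={}&(1+3i,\,4),&&(3+i,\,4-2i),&&(-2+2i,\,5+i),\\
&(2-i,\,i),&&(-1-6i,\,3+6i),&&(2-4i,\,-1+5i).
\end{align*}
To check this, it is enough to substitute the five points $b=1$, $i$, $1\pm i$,
$2+i$ of each line in~\eqref{eq.48}.

The group $G$ is generated by the maps taking $(a,b)$ to
\[
(ia,\,ib),\qquad(-2b,\,a),\qquad(2b-a,\,a+b).
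\]
They are defined over~$\Q$, and they multiply $(q_1,q_2,q_3)$ componentwise by
$(-1,-1,-1)$, $(2,-2,-2)$, and $(3,3,-3)$, respectively. The $G$-orbits of the
six lines are the $48$ rational lines of the quartic~\eqref{eq.48}.

\end{document}
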